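# Beyond Divergence: Decisive Abstractions of All Polynomial Pushdown Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Importance sampling can replace a non decisive Markov chain by a decisive one, whose reachability probabilities can then be approximated. Barbot, Bouyer and Haddad proved this for layered chains with a uniform upward drift, and applied it to probabilistic pushdown automata whose weights are polynomials in the stack height. We remove the drift hypothesis for this model. For every such automaton and every regular target, we compute an abstraction whose biased chain is decisive. We also show that decisiveness of the automaton itself is decidable, and we bound the cost of approximation as a function of the precision. These results rest on an analytic theorem: the probability of popping a symbol at height $n$ always has a computable asymptotic expansion in rational powers of $1/n$.

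## 1 Introduction

**Decisiveness and abstraction.** A Markov chain is *decisive* w.r.t. a target $T$ when almost every path reaches $T$ or a state from which $T$ is unreachable [1]. Path enumeration and statistical model checking need this property in order to terminate. When it fails, Barbot, Bouyer and Haddad [2] bias the chain by means of an *abstraction*. Their main theorem says that the biased chain is decisive if the original one is a $(p^+,N_0)$-*divergent* layered chain. This means that from every state above level $N_0$, a change of level is an increase with probability at least $p^+>1/2$.

Their application is to probabilistic pushdown automata (pPDA) with weights polynomial in the stack height. Many of these automata are not divergent. The drift may vanish at infinity or change sign with the top symbol, and recurrent and transient regimes may coexist. The conclusion of [2] asks for weaker conditions and for an automatic construction of abstractions.

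**Related work.** With constant weights, termination probabilities form the least solution of a finite polynomial system [6, 7]. Polynomial weights make this system infinite. Finkel, Haddad and Ye decide decisiveness for polynomial one-counter machines that have one state, or whose control states follow an irreducible chain independent of the counter [9]. This line is pursued in [11]. In [10], they approximate reachability probabilities for a subclass of pPDA that is divergent by construction. The recent horizon bounds of [8] assume properties that imply decisiveness. Extinction criteria for branching processes in varying environments are related as well, but concern a single type [12] or assume non-degeneracy [4]. To our knowledge, no algorithm was known for the whole class of polynomial pPDA.

**Our contributions.** We treat the whole class, with no further hypothesis.

**Theorem 1.** *Let $\mathcal C$ be the Markov chain of a polynomial pPDA, $T$ a regular target and $s_0$ a configuration.*

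1. *One can compute an abstraction whose biased chain is effective and decisive w.r.t. $T$ from every state. Hence the probability of reaching $T$, and the expectation of any bounded computable reward collected on reaching $T$, can be approximated to any precision.*
2. *It is decidable whether $\mathcal C$ is decisive w.r.t. $T$ from $s_0$.*
3. *Let $k\ge1$. After a precomputation independent of $\varepsilon$, the probability of reaching $T$ from $s_0$ can be enclosed in an interval of length $\varepsilon$ by solving $O(\varepsilon^{-1/k})$ linear systems of fixed size. The implied constant depends on $\mathcal C,T,s_0,k$.*

The main new ingredient is Theorem 7, on monotone systems of difference equations. We borrow the termination equations from [6, 7], linearization at a subsolution from Newton's method for monotone systems [5, 7], and the use of supersolutions as certificates from the constant-weight case [14].

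**Organization.** Section 2 recalls abstractions and pPDA. Section 3 states the asymptotic theorem, and Section 4 derives Theorem 1 from it. Section 5 concludes. Missing proofs are in the appendix.

## 2 Preliminaries

Let $\mathcal C=(S,P)$ be a countable Markov chain with random path $(X_k)$, and let $T$ be a set of absorbing states. We write $\mathrm{Av}(T)$ for the set of states from which $T$ is unreachable.

**Definition 2.** An *abstraction* for a set $F\supseteq T$ is a map $V:S\to[0,1]$ with $V=1$ on $F$ and $PV\le V$ outside $F$. Its *biased chain* $\mathcal C'$ has states $(S\setminus\mathrm{Av}(F))\cup\{s_-\}$ and transitions $P'(s,s')=P(s,s')V(s')/V(s)$. The missing mass goes to the absorbing state $s_-$.

Since $V$ dominates the probability of reaching $F$, it is positive outside $\mathrm{Av}(F)$. In [2], $V(s)$ is a reachability probability in an auxiliary chain. Every $V$ as above has this form: let $s$ jump to a target with probability $V(s)$ and to a sink otherwise.

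We use the following result of [2, Sections 3 and 4]. If $\mathcal C'$ is effective and decisive w.r.t. $T$, and membership in its set $\mathrm{Av}(T)$ is decidable, then expectations of bounded computable rewards in $\mathcal C$ can be approximated, both deterministically and statistically.

**Proposition 3.** *The chain $\mathcal C'$ reaches $F\cup\{s_-\}$ almost surely from $s$ if and only if, in $\mathcal C$ started at $s$, $V(X_k)\to0$ almost surely on the paths that avoid $F\cup\mathrm{Av}(F)$. If this holds for all $s$ and $F\setminus T$ is finite, then $\mathcal C'$ is decisive w.r.t. $T$ from every state.*

*Proof.* The likelihood ratios telescope. So $\mathcal C'$ avoids $F\cup\{s_-\}$ for $k$ steps with probability
$$\mathbf E_s\big[V(X_k);\ X_0,\dots,X_k\notin F\cup\mathrm{Av}(F)\big]/V(s).$$
The first claim follows from the convergence of bounded supermartingales. For the second, a path of $\mathcal C'$ avoiding $T\cup\{s_-\}$ almost surely visits some state of $F\setminus T$ infinitely often, and almost surely $T$ is unreachable from that state. ∎

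The random-walk abstraction of [2] tends to $0$ with the level, and levels are finite. So Proposition 3 recovers their decisiveness theorem.

**Definition 4.** A *polynomial pPDA* has finite sets of control states, stack symbols and rules. A rule $pA\to q\xi$ applies when the *head*, that is, the control state and top symbol, is $pA$. It moves to $q$ and replaces $A$ by the word $\xi$. Each rule has a weight in $\mathbb Q[n]$ that is positive at every integer $n\ge1$. At stack height $n$, an applicable rule is chosen with probability $\pi_n$ proportional to its weight. Configurations with no applicable rule are absorbing.

**Example 5.** Take one symbol, pushed with weight $n+2$ and popped with weight $n$. The empty stack is reached from height $n$ with probability $1/(n+1)$. This chain is neither decisive nor $(p^+,N_0)$-divergent.

Predecessor and successor sets of regular sets of configurations are effectively regular [3]. In particular, $\mathrm{Av}(T)$ is computable.

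**Normal form.** We may assume that every head has a rule, that $|\xi|\le2$, and that $T$ consists of configurations with empty stack. To obtain this, add self-loops and split long pushes into deterministic steps. Store in each symbol the state of a finite automaton for $T$ on the part of the stack below it. When the head reveals membership in $T$, move to a fresh state that empties the stack. The original chain, stopped at $T$, is the new one observed along a subsequence of steps, with the same heights.

## 3 Asymptotics of termination probabilities

### 3.1 Regular sequences

Let $t$ be the sequence $n\mapsto n$, and let $\sigma u(n)=u(n+1)$. Unless a range is given, relations between sequences hold for all large $n$. Relations between vectors are componentwise, and a scalar also denotes the constant vector with that entry. We write $u\lesssim u'$ for $u=O(u')$, and $\asymp$ when this holds in both directions.

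Call $\Gamma\subset\mathbb R$ *left-finite* if it has finitely many elements below any bound. Let $\mathbb K$ be the field of formal series $\sum c_\alpha t^{-\alpha}$ with real coefficients and left-finite support. The *valuation* $v$ is the least $\alpha$ with $c_\alpha\neq0$, and the sign is that of the leading coefficient. The field $\mathbb K$ is complete, hence henselian, and it is real closed. The shift acts on it as an increasing automorphism, by $\sigma t^{-\alpha}=t^{-\alpha}(1+1/t)^{-\alpha}$.

A sequence $u$ is *regular* if it has an asymptotic expansion $\hat u\in\mathbb K$. We then put $v(u)=v(\hat u)$. We call $u$ *flat* if $\hat u=0$, and write $u\succ0$ if $\hat u>0$. A strict polynomial inequality in $\mathbb K$ survives truncation of the series at a high order, and so yields an inequality between sequences.

### 3.2 Admissible systems

Consider a system $x=\Phi(x):=f(x,\sigma x)$ in $d$ unknown sequences, where
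$$f_j(x,x')=c_j+\sum_k\big(a_{jk}x_k+a'_{jk}x'_k\big)+\sum_{k,l}b_{jkl}\,x_kx'_l$$
and the coefficients are nonnegative sequences. From now on $x=\sup_k\Phi^k(0)$ denotes its least solution. A nonnegative $y$ is a *supersolution* if $\Phi(y)\le y$, and a *subsolution* if $\Phi(y)\ge y$. We write
$$\Phi(\nu+z)=\Phi(\nu)+J(\nu)z+B(z,z),\qquad J(\nu)=J_0(\nu)+J_1(\nu)\sigma,$$
where $J_0,J_1$ are matrices of sequences and $B$ is bilinear. We put $M^*=\sum_{k\ge0}M^k$.

**Definition 6.** The system is *admissible* if:

- each coefficient is zero or $\succ0$;
- $\Phi^k(0)\succ0$ for some $k$;
- $x$ and $J_0(x)^*$ are polynomially bounded.

**Theorem 7.** *The least solution $x$ of an admissible system is regular. Moreover, the field generated by $t$, $\hat x$, $\sigma\hat x$ and the expansions of the coefficients contains the entries of a vector $w>0$ such that, for all large integers $k$,*
$$J(\hat x)(t^{-k}w)\le t^{-k}(w-1).$$
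*Consequently, for large $k$, the vectors $\hat x+t^{-k}w$ and $\hat x-t^{-k}w$ are a strict supersolution and a strict subsolution in $\mathbb K^d$.*

The proof is in Appendix A; here is the idea. We approximate $x$ from below by regular sequences, and argue by induction on $d$. The approximation could fail in two ways. First, the order of the error could stop improving. We exclude this by studying a real polynomial system that governs the leading coefficients. Second, the orders could improve forever towards a finite limit. We then eliminate as many unknowns as possible and show that the remaining equations are essentially quadratic. A maximum principle then takes us past the limit.

### 3.3 The system of a pushdown automaton

Fix a pPDA in normal form. Let $x_{pAq}(n)$ be the probability that, from head $pA$ at height $n$, the height drops to $n-1$, for the first time, in state $q$. As in [6, 7], $x$ is the least solution, on $n\geq 1$, of
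$$x_{pAq}=\pi(pA\to q)+\sum_{r,A'}\pi(pA\to rA')\,x_{rA'q}+\sum_{r,A',A'',r'}\pi(pA\to rA'A'')\,(\sigma x_{rA'r'})\,x_{r'A''q}.$$
Whether $x_{pAq}(n)=0$ is decidable and does not depend on $n$. We delete the unknowns that vanish.

**Proposition 8.** *This system is admissible, and $J_0(x)^*$ is finite at every height. The series $\hat x$ have rational exponents and real algebraic coefficients.*

*Proof.* We have $x\le1$, and some iterate $\Phi^k(0)$ consists of positive rational functions. Once $x(n+1)$ is fixed, $x(n)$ is the least solution of a linear system, so $x=J_0^*c$. Hence $e=\sum_{j<d}J_0^jc$ is positive at every height. It is at least $t^{-C}$ for some $C$, since $x\ge\Phi^k(0)$. Finally $J_0^*e\le d\,J_0^*c\le d$. The last assertion is proved in Appendix B. ∎

## 4 Beyond divergence

### 4.1 Certificates

A *Puiseux vector* has entries that are finite sums of terms $ct^{-\alpha}$, with $c$ real algebraic and $\alpha$ rational. Such entries are semialgebraic functions of $t$. By Tarski's theorem, polynomial inequalities between them and their shifts are decidable, and one can compute a height from which they hold.

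**Definition 9.** A *certificate of order $k\ge1$* is a triple $(g,y,u)$ of positive Puiseux vectors such that, in $\mathbb K$:

- (C1) $g<\Phi(g)$, $\ \Phi(y)<y$ and $g\le y$;
- (C2) $J(y)u<u$ and $y-g=O(t^{-k}u)$;
- (C3) $g\le\hat x$.

Only (C3) mentions the unknown solution. The next lemma is proved in Appendix B.

**Lemma 10.** *Given a Puiseux vector $g$ with $0<g<\Phi(g)$, it is decidable whether $g\le\hat x$.*

**Proposition 11.** *A certificate of any given order can be computed.*

*Proof.* Take $w$ from Theorem 7. Let $u$ be a long truncation of $t^{-k_0}w$, for a large $k_0$. Let $g$ and $y$ be long truncations of $\hat x-t^{-k_1}w$ and $\hat x+t^{-k_1}w$, for a much larger $k_1$. They are Puiseux vectors by Proposition 8, and they satisfy (C1)–(C3). So a certificate exists, and by Lemma 10 enumeration finds one. ∎

Fix a certificate. Compute $N\ge1$ such that positivity, (C1) and $J(y)u<u$ hold at every height $n\ge N$.

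**Lemma 12.** *If $0\le h\le J(y)h$ on $[N,\infty)$ and $h=o(u)$, then $h=0$ there. Moreover $g\le x\le y$ on $[N,\infty)$.*

*Proof.* If $h\ne0$, the ratios $h_j(n)/u_j(n)$ attain a positive maximum, which contradicts $J(y)u<u$. We have $x\le y$ because $y$ is a supersolution. The vector $h=(g-x)^+$ is flat by (C3), and $h\le\Phi(g)-\Phi(g-h)\le J(y)h$. So it vanishes. ∎

In particular, the expansion $\hat x$ can be computed to any order.

### 4.2 Construction of a decisive biased chain

Let $Y_n(A)$ be the matrix $(y_{pAq}(n))_{p,q}$, with zeros for deleted unknowns. Let $F$ be the finite set of configurations of height less than $N$. Put $W=1$ on $F$. For $n\ge N$, put
$$W(p,A_n\cdots A_1)=e_p\,Y_n(A_n)\cdots Y_N(A_N)\,\mathbf 1,$$
where $e_p$ is the unit row vector of $p$. Finally let $V=\min(1,W)$.

**Proposition 13.** *The map $V$ is an abstraction for $F$, and $V(X_k)\to0$ almost surely on the paths that avoid $F$.*

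*Proof.* The inequality $\Phi(y)\le y$ gives $PW\le W$ outside $F$. Hence $PV\le V$ there.

Start from head $pA$ at height $n\ge N$, and let $\tau$ be the first time the height is $n-1$. If $k<\tau$ and $X_k=(r,A_m\cdots A_1)$, put $M_k=e_rY_m(A_m)\cdots Y_n(A_n)$. For $k\ge\tau$, let $M_k$ be the unit vector of the state at time $\tau$. Each entry of $M_k$ is a nonnegative supermartingale, so $M_k$ has a limit $M_\infty$. Put
$$h_{pAq}(n)=\mathbf E[M_\infty(q);\ \tau=\infty].$$
Fatou's lemma gives $h\le y-x\le y-g=o(u)$.

Now condition on the first rule. A rule $pA\to rA'$ contributes $h_{rA'q}$, multiplied by its probability. After a rule $pA\to rA'A''$, the symbol $A'$ is either never popped or popped in some state $r'$. So this rule contributes, with the same kind of factor,
$$\sum_{r'}\big((\sigma h_{rA'r'})\,y_{r'A''q}+(\sigma x_{rA'r'})\,h_{r'A''q}\big).$$
Hence $h\le J(y)h$, and $h=0$ by Lemma 12.

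A path avoiding $F$ attains its minimal height at some time. From then on, $W(X_k)$ is the corresponding $M_k$ multiplied by a fixed vector, so it tends to $0$ almost surely. ∎

*Proof of Theorem 1(1).* Restrict $V$ to the configurations of the original automaton, and add $T$ to $F$. We have $V=1$ on $T$, because from there the normal form empties its stack almost surely. The intermediate steps of a long push do not lower the height. So Proposition 13 holds for the original chain, and Proposition 3 gives decisiveness. The biased transition probabilities are computable algebraic numbers, and the avoid sets are effectively regular. ∎

### 4.3 Deciding decisiveness

*Proof of Theorem 1(2).* Build the normal form for the target $T\cup\mathrm{Av}(T)$. Decisiveness now means that the stack is emptied almost surely. Moreover, every reachable configuration can reach the empty stack. Compute a certificate, and the set $Z$ of heads that occur in infinitely many reachable configurations. We claim that the chain is decisive if and only if
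$$\sum_q y_{pAq}\ge1\quad\text{in }\mathbb K,\text{ for all }pA\in Z.$$

Suppose this fails for $pA$. From a sufficiently high reachable configuration with head $pA$, the height then never drops, with positive probability.

Suppose it holds. Enlarge $N$ so that these inequalities hold from $N$ on, and so that all reachable configurations outside $F$ have their head in $Z$. If $(p,A\xi)$ is reachable and $y_{pAq}\neq0$, then $(q,\xi)$ is reachable. By induction on the height, $W\ge1$ on reachable configurations. By Proposition 13, almost every path therefore visits the finite set $F$ infinitely often, and so it empties its stack. ∎

### 4.4 Convergence speed

*Proof of Theorem 1(3).* Take a certificate of order $k$ and an integer $M>N$ larger than the height of $s_0$. Put $x^-(M)=g(M)$ and $x^+(M)=y(M)$. For $n=M-1,\dots,1$, let $x^\pm(n)$ be the least solution of the linear system $z=f(z,x^\pm(n+1))$ at height $n$. By Lemma 12 and monotonicity, $x^-\le x\le x^+$, and $x^+\le y$ on $[N,M]$.

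The difference $h=x^+-x^-$ satisfies $h\le J(y)h$ on $[N,M)$. So the maximum of $h_j(n)/u_j(n)$ over $[N,M]$ is attained at $M$, and it is $O(M^{-k})$. The finitely many steps below $N$ are rational maps, which are smooth at $x$ by Proposition 8. The required probability is a polynomial with nonnegative coefficients in finitely many values of $x$. We thus enclose it within $O(M^{-k})$, and it suffices to double $M$ until the interval is short enough. ∎

### 4.5 Limits of the result

The restriction on weights cannot simply be dropped. With arbitrary computable weights, the reduction of [9] produces random walks whose reachability probability is $1$ or at most $1/2$, and the two cases cannot be told apart algorithmically.

The same idea applies to weights that are polynomial in the numbers of occurrences of several symbols. Let $D$ be an integer polynomial. In round $c=1,2,\dots$, keep $c$ at the bottom of the stack and push a random tuple $\bar n$, from a fixed distribution with full support. Then go to the target with weight $1$, or pop $\bar n$ and start the next round with weight $1+4c^2D(\bar n)^2$. The target is reached with probability $1$ if $D$ has a root in the natural numbers, and with probability below $1/2$ otherwise. Approximation would thus solve Hilbert's tenth problem.

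Nor can one ask for a finite expected simulation time, which [2] obtains for a subclass of divergent chains. Biasing never lowers the probability of a path that reaches $T$. For the fair random walk, the expected time is therefore infinite under every abstraction.

## 5 Conclusion

For polynomial pPDA, the method of [2] needs no divergence hypothesis. A decisive abstraction always exists and can be computed, and the same certificate decides decisiveness of the original chain. Our search for a certificate is an enumeration, for which we have no complexity bound. Finding such a bound is the natural next question. We also leave open the exact comparison of a reachability probability with a rational threshold.

## References

1. P. A. Abdulla, N. Ben Henda, R. Mayr. Decisive Markov chains. *LMCS* 3(4), 2007.
2. B. Barbot, P. Bouyer, S. Haddad. Beyond decisiveness of infinite Markov chains. FSTTCS 2024. arXiv:2409.18670.
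3. A. Bouajjani, J. Esparza, O. Maler. Reachability analysis of pushdown automata: application to model-checking. CONCUR 1997.
4. D. Dolgopyat, P. Hebbar, L. Koralov, M. Perlman. Multi-type branching processes with time-dependent branching rates. arXiv:1810.10470.
5. J. Esparza, S. Kiefer, M. Luttenberger. Computing the least fixed point of positive polynomial systems. *SIAM J. Comput.* 39(6), 2010.
6. J. Esparza, A. Kučera, R. Mayr. Model checking probabilistic pushdown automata. *LMCS* 2(1), 2006.
7. K. Etessami, M. Yannakakis. Recursive Markov chains, stochastic grammars, and monotone systems of nonlinear equations. *J. ACM* 56(1), 2009.
8. R. Faure, A. Finkel, L. Ye. Quantitative reachability properties beyond decisiveness. arXiv:2610.35308.
9. A. Finkel, S. Haddad, L. Ye. About decisiveness of dynamic probabilistic models. CONCUR 2023. arXiv:2305.19564.
10. A. Finkel, S. Haddad, L. Ye. Introducing divergence for infinite probabilistic models. arXiv:2308.08842.
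11. G. Fougea, S. Haddad, L. Ye, S. Jain, A. Finkel. Tightening the frontier of decidability for decisiveness. 2025.
12. G. Kersting. A unifying approach to branching processes in varying environments. arXiv:1703.01960.
13. J. Pas. Uniform $p$-adic cell decomposition and local zeta functions. *J. reine angew. Math.* 399, 1989.
14. T. Winkler, J.-P. Katoen. Certificates for probabilistic pushdown automata via optimistic value iteration. TACAS 2023.

## A Proof of Theorem 7

### A.1 Positive series

A *positive series* is a map $\Psi$ on nonnegative sequences whose value at $n$ is a power series, with nonnegative coefficients, in the variables $z_j(m)$ for $m\ge n$. Its values may be infinite.

The least solution of a system of positive series is a positive series in the parameters of the system. It lies below any supersolution, on any tail where the supersolution inequality holds. A positive series, its increments and its derivatives are nondecreasing, and
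$$\Psi'(z)e\le\Psi(z+e)-\Psi(z)\le\Psi'(z+e)e.$$
If all monomials have degree at least $k$ and $\beta\ge0$, then $\Psi(t^{-\beta}z)\le t^{-k\beta}\Psi(z)$.

**Lemma 14.** *Let $z$ be the least solution of $z=\Psi(z)$, and suppose it is finite. If $0\le h\le u\le z$ and $\Psi(u)-\Psi(u-h)\ge h$, then $h=0$.*

*Proof.* We get $\Psi(z)-\Psi(z-h)\ge h$, so $z-h$ is a supersolution. ∎

### A.2 Tame kernels

A *kernel* is a linear positive series $Lu(n)=\sum_{m\ge n}L(n,m)u(m)$. Its *symbol* is
$$L[\alpha]=t^\alpha L(t^{-\alpha}),\qquad\text{that is,}\qquad L[\alpha](n)=\sum_mL(n,m)(n/m)^\alpha.$$
The symbol is nonincreasing and log-convex in $\alpha$. We call $L$ *tame* if $L=0$, or if there are $\alpha_L\in[-\infty,\infty)$ and a left-finite $\Gamma$ such that:

- for $\alpha>\alpha_L$, we have $L[\alpha]\succ0$, with support in $\Gamma$;
- for $\alpha\le\alpha_L$, we have $L[\alpha]=\infty$.

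The interval $(\alpha_L,\infty)$ is the *domain* of $L$. The shift is tame, and so is multiplication by a sequence $\succ0$.

**Lemma 15.** *Let $L\neq0$ be tame. On its domain, $v(L[\alpha])$ is a constant $v(L)$, and $v(L[\alpha]-L[\beta])$, for $\alpha\ne\beta$, is a constant $v'(L)\le\infty$. If $u$ is regular and $v(u)>\alpha_L$, then $Lu$ is regular, has the sign of $u$ in $\mathbb K$, and has valuation $v(u)+v(L)$. If $u\succ0$ and $v(u)\le\alpha_L$, then $Lu=\infty$. Sums and products of tame kernels are tame.*

*Proof.* By log-convexity, $v(L[\alpha])$ is concave in $\alpha$, hence continuous. Its values lie in the discrete set $\Gamma$, so it is constant. The same argument applies to the kernel $L(n,m)(1-n/m)$, whose symbol is $L[\alpha]-L[\alpha+1]$. If that symbol is flat at one point, it is flat on the whole domain. For fixed $h>0$ we have $1-s^h\asymp1-s$ on $[0,1]$, which gives the claim on $v'$.

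The expansion of $Lu$ is computed term by term, since $L$ maps $O(t^{-M})$ to $O(t^{-M-v(L)})$ for large $M$. The remaining claims follow. For a product, the supports add. ∎

**Lemma 16.** *Let $L$ be tame, and let $L^*[\alpha_1]$ be polynomially bounded for some $\alpha_1$. Then $L^*$ is tame. Put $\omega=-v(L^*)$. Then $v'(L)\ge\omega$. If $Lw\le w$ for some finite $w\ge t^{-\alpha'}$, then $1-L[\alpha]\succ0$ has valuation $\omega$ for every $\alpha>\alpha'$.*

*Proof.* Assume $L\neq0$, and let $\ell(\alpha)=1-L[\alpha]$. This is concave and nondecreasing in $\alpha$. We use two facts.

(i) If $Lw\le w$ and $0\le u=o(w)$, then $L^ku\to0$ pointwise. Indeed $L^*$ has finite entries, so the terms with $m\le R$ tend to $0$. The other terms total at most $w(n)\sup_{m>R}u(m)/w(m)$.

(ii) If $\ell(\alpha)\le t^{-\mu}$, then $t^{-\alpha}\le L^kt^{-\alpha}+L^*t^{-\alpha-\mu}$ for all $k$. This follows by iteration.

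Since $L^kt^{-\alpha_1}\to0$, fact (ii) forces $\ell(\alpha_1)\succ0$. Otherwise we would have $1\le t^{-\mu}L^*[\alpha_1]$ for every $\mu$. For $\alpha_1<\alpha<\beta$, concavity gives
$$\ell(\alpha)\le\ell(\beta)\le\frac{\beta-\alpha_1}{\alpha-\alpha_1}\,\ell(\alpha).$$
So all these sequences have the same valuation. Call it $\omega$; we check below that it equals $-v(L^*)$. It follows that $v'(L)\ge\omega$.

The set of $\alpha$ for which $\ell(\alpha)\succ0$ has valuation $\omega$ is a half-line. It is open, because concavity and $v'(L)\ge\omega$ give $\ell(\alpha-\varepsilon)\ge\ell(\alpha)-C\varepsilon t^{-\omega}$ for small $\varepsilon$. Write it as $(\alpha_0,\infty)$.

Let $\alpha>\alpha_0$. Telescoping gives $L^*(\ell(\alpha)t^{-\alpha})\le t^{-\alpha}$, so $L^*t^{-\alpha-\omega}\lesssim t^{-\alpha}$. By (i), $L^*(1-L)u=u$ whenever $u=O(t^{-\alpha})$. Cancelling leading terms one at a time gives, for each $M$, a finite sum $u$ of monomials with
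$$(1-L)u=t^{-\alpha-\omega}+O(t^{-M-\omega}).$$
Its exponents lie in $\alpha+\Gamma'$, where $\Gamma'$ is the left-finite monoid generated by the nonnegative elements of $(\Gamma\cup\{0\})-\omega$. Hence $L^*t^{-\alpha-\omega}=u+O(t^{-M})$. So $L^*[\alpha+\omega]\succ0$ has valuation $-\omega$ and support in $\Gamma'-\omega$.

Finally suppose that $\alpha_0$ is finite. Then $\ell(\alpha_0)\le t^{-\omega-\delta}$ for some $\delta>0$. By (ii), $t^{-\alpha_0}\le L^kt^{-\alpha_0}+O(t^{-\alpha_0-\delta})$, uniformly in $k$. So at every large $n$, $L^kt^{-\alpha_0}(n)$ does not tend to $0$. With (i), this proves the last claim.

Put $w_0=L^*t^{-\alpha_0-\omega}$. Monotonicity of the symbol gives $w_0\gtrsim t^{-\alpha_0}$. If $w_0(n)$ were finite, then $L^kw_0(n)$ would tend to $0$, being the tail of a convergent series. Hence $w_0=\infty$, and $L^*$ is tame with domain $(\alpha_0+\omega,\infty)$. ∎

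Let $J$ be a matrix of tame kernels such that $J^*$ is polynomially bounded on some $t^{-\alpha}$. Gaussian elimination expresses the entries of $J^*$ by sums, products and scalar stars. Each of these stars is dominated by an entry of $J^*$. So the entries of $J^*$ are tame.

### A.3 Formal solutions

**Lemma 17.** *Let $\nu$ be regular with $0\prec\nu\le x$, and suppose that $\Phi(\nu)-\nu$ is flat. Then $x-\nu$ is flat, and all conclusions of Theorem 7 hold.*

*Proof.* The inverse $J_0(\nu)^*$ of $1-J_0(\nu)$ is polynomially bounded. So $\det(1-J_0(\nu))$ is not flat, and this inverse is regular and nonnegative.

We now work in $\mathbb K$, at $\hat\nu$. Perron–Frobenius theory holds there by Tarski's transfer principle. Let $r$ be the spectral radius of $(1-J_0)^{-1}J_1$, and put $M_\lambda=J_0+\lambda J_1$ for $\lambda>0$. By the theorem on regular splittings, the spectral radius of $M_\lambda$ is less than $1$ if $\lambda r<1$, and greater than $1$ if $\lambda r>1$.

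Suppose that $t(r-1)$ exceeds every real number. Take $\lambda=(1+1/r)/2$. Then $t(1-\lambda)$ also exceeds every real number, so $\sigma h\ge\lambda h$ for every $h\ge0$. Let $h$ be a Perron vector of $M_\lambda$, multiplied by a high power of $1/t$. Then $h<\hat\nu$, and on the support of $h$,
$$\Phi(\hat\nu)-\Phi(\hat\nu-h)\ge M_\lambda h-B(h,h)>h.$$
Truncating $h$ contradicts Lemma 14.

So $r\le1+\beta/t$ for some integer $\beta\geq 0$. Take $\lambda=1-(\beta+1)/t$ and $w=(1-M_\lambda)^{-1}\mathbf 1>0$. For large $k$ we have $\sigma(t^{-k}w)\le\lambda t^{-k}w$, hence $J(t^{-k}w)\le t^{-k}(w-1)$. The quadratic term is $O(t^{C-2k})$. So $\hat\nu+t^{-k}w$ is a strict supersolution and $\hat\nu-t^{-k}w$ a strict subsolution, for large $k$. Truncating the former gives $x\le\nu+O(t^{C-k})$ for all large $k$. ∎

It remains to prove that $x$ is regular, since we can then take $\nu=x$. We argue by induction on $d$, and **assume from now on that $x$ is not regular**.

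### A.4 Approximation from below

A *minorant* is a regular $g$ with $0\prec g\le x$. We use the same word for a subset of the components. A *base* is a minorant that is a subsolution. Some iterate $\Phi^k(0)$ is a base, and the maximum of two bases is a base. "For large bases" means for all bases above some fixed minorant.

Let $I$ be a proper subset of the unknowns, with complement $O$. Let $\phi_I(y)$ be the least solution of the equations in $I$ when the unknowns in $O$ are set to $y$. Put $X_I(y)=(\phi_I(y),y)$, and write $X^i$ when $O=\{i\}$. We have $X_I(x_O)=x$.

If $y$ is a minorant of $x_O$, the subsystem is admissible. So $X_I(y)$ is a minorant, by induction. In particular, the dependency graph of $\Phi$ is strongly connected. Otherwise we could apply the induction hypothesis to a bottom component $O$, and then to the rest.

**Lemma 18.**

- (a) *If $\nu$ is a base, then $X_I(\nu_O)$ is a base above $\nu$.*
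- (b) *If $y$ is a minorant of $x_i$, then $X^i(y)$ is a base, and $x_i-y\ge\Phi_i(X^i(y))-y\succ0$.*
- (c) *Every minorant lies below a base, and hence, for each $i$, below some $X^i(y)$.*
- (d) *If $\nu$ is a base, the entries of $J(\nu)^*$ are tame.*

*Proof.* (a) The vector $h=(\nu-X_I(\nu_O))^+$ satisfies $\Phi(\nu)-\Phi(\nu-h)\ge h$. So $h=0$ by Lemma 14. Monotonicity gives the rest.

(b) The sequence $\Phi_i(X^i(y))-y$ is regular. If it were flat, Lemma 17 would make $x$ regular. If it were negative, $X^i(y)$ would be a supersolution below $x$, hence equal to $x$.

(c) For a minorant $g$, take the maximum of the bases $X^j(g_j)$. Then use (a).

(d) Put $z=x-\nu$. Then $Jz\le z$, and $z\ge t^{-M}$ for some $M$ by (b). The operator $A=J_0^*J_1\sigma$ satisfies $Az\le z$, and $A^k$ shifts by exactly $k$. So
$$A^*(t^{-2}z)(n)\le z(n)\sum_k(n+k)^{-2}.$$
For large $\alpha$ we have $J_0^*t^{-\alpha}\le t^{-2}z$. Thus $J^*=A^*J_0^*$ is polynomially bounded on $t^{-\alpha}$. ∎

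For a minorant $y$ of $x_i$, put
$$\Lambda_i(y)=\{\alpha:\ t^{-\alpha}\lesssim x_i-y\}.$$
This half-line shrinks as $y$ grows. Its infimum $\theta_i(y)$ is finite, by Lemma 18(b) and because $x$ is polynomially bounded. We say that $i$ *stalls* if $\Lambda_i(y)$ is the same for all minorants $y$ above some $y_0$.

**Lemma 19.** *If one unknown stalls, then all do.*

*Proof.* Let $i$ stall from $y_0$ on, and write $X=X^i$. Let $\alpha\in\Lambda_j(X_j(y_0))$, and let $g\ge X_j(y_0)$ be a minorant of $x_j$. By Lemma 18(c), there is a minorant $y_1\ge y_0$ with $X_j(y_1)\ge g$ and $X_j(y_1)-X_j(y_0)\gtrsim t^{-\alpha}$. Since $i$ stalls, $y_1+s(y_1-y_0)\le x_i$ for some real $s>0$. By convexity,
$$x_j-g\ \ge\ X_j\big(y_1+s(y_1-y_0)\big)-X_j(y_1)\ \ge\ s\big(X_j(y_1)-X_j(y_0)\big).$$
So $\alpha\in\Lambda_j(g)$. ∎

**Lemma 20.** *No unknown stalls.*

*Proof.* Otherwise all unknowns stall from some base $\nu$ on. Put $G=J(\nu)^*$ and $z^0=G(\Phi(\nu)-\nu)$. The vector $z=x-\nu$ is the least solution of $z=\Phi(\nu)-\nu+Jz+B(z,z)$. Hence it is also the least solution of
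$$z=\Psi(z):=z^0+GB(z,z).$$
By Lemma 17, $\Phi(\nu)-\nu$ is not flat. By strong connectivity, no entry of $G$ is zero. So $z^0\succ0$.

*The leading system.* The iterates $\Psi^k(0)\le z$ are regular. By Lemma 15, their valuations follow a recursion
$$\alpha_j\leftarrow\min\Big(v(z^0_j),\ \min_{l,m}(\kappa_{jlm}+\alpha_l+\alpha_m)\Big)$$
with constants $\kappa_{jlm}\le\infty$. They are thus minimal costs of derivation trees of bounded height. These costs are bounded below, since $z$ is polynomially bounded. So repeating an unknown along a branch never lowers the cost, and the valuations become stationary at some vector $\alpha$.

For $c\in\mathbb R^d$, write $ct^{-\alpha}=(c_jt^{-\alpha_j})_j$. The coefficients of the polynomial map $c\mapsto t^\alpha\Psi(ct^{-\alpha})$ converge, with error $o(t^{-\delta})$ for some $\delta>0$, to those of a real map $\psi$. This map has nonnegative coefficients and only constant and quadratic terms. Moreover $\psi^k(0)>0$ for large $k$.

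*A better minorant.* Put $c_j(n)=\inf_{m\ge n}m^{\alpha_j}z_j(m)$. For large $n$, the equation $z=\Psi(z)$ gives
$$c(n)\ge(1-n^{-\delta})\,\psi(c(n)).$$
So for $0<\lambda<1$, the least solution $c^*(\lambda)$ of $c=\lambda\psi(c)$ is finite and positive, and $c(n)\ge c^*(1-n^{-\delta})$. The function $c^*$ is nondecreasing and semialgebraic, so it has a Puiseux expansion at $1$. Hence
$$y=c^*(1-t^{-\delta})\,t^{-\alpha}$$
is regular, and $y\le z$. Since all unknowns stall, $y\lesssim z-y$. So $z\ge(1+\varepsilon)y$ for some $\varepsilon>0$.

*A spectral bound.* Fix $\lambda<1$ and put $c'=(1+\varepsilon)c^*(\lambda)$, so that $c't^{-\alpha}\le z$. Suppose that $\psi'(c')$ has spectral radius greater than $1$. A small Perron vector $h$ then satisfies $\psi(c')-\psi(c'-h)>h$ on its support. This contradicts Lemma 14, applied to $c't^{-\alpha}$ and $ht^{-\alpha}$. As $\psi'$ is linear in its argument, the spectral radius of $\psi'(c^*(\lambda))$ is at most $1/(1+\varepsilon)$.

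It follows that $c^*(\lambda)$ stays bounded as $\lambda\to1$. To see this, treat the strongly connected components $C$ of the dependency graph of $\psi$ from the bottom up. Along each edge, the corresponding entry of $\psi'$ is bounded away from $0$. In particular, all coordinates in $C$ are comparable. If an equation of $C$ contains a product of two unknowns of $C$, unboundedness would make an entry on a cycle, and hence the spectral radius, tend to infinity. Otherwise the equations of $C$ are affine in the unknowns of $C$, with bounded coefficients and spectral radius at most $1/(1+\varepsilon)$. Their solution is then bounded.

*Conclusion.* The limit $\bar c=c^*(1^-)>0$ is a fixed point of $\psi$, and $\psi'(\bar c)$ has spectral radius less than $1$. So there are arbitrarily small $h>0$ with $\psi(\bar c+h)<\bar c+h$. Then $(\bar c+h)t^{-\alpha}$ is a supersolution of $\Psi$, and it dominates $z$. This contradicts $z\ge(1+\varepsilon)y$, because $y\sim\bar c\,t^{-\alpha}$. ∎

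### A.5 Passing the limit exponent

Let $\gamma_i=\sup_y\theta_i(y)$. This supremum is not attained, since $i$ does not stall and only two half-lines have a given infimum.

It is also finite. Otherwise, take increasing minorants $g_k$ of $x_i$ with $\theta_i(g_k)\to\infty$. For $l>k$ we have $v(g_l-g_k)\ge\theta_i(g_k)$. Choose $n_l$ increasing so fast that, on $[n_l,\infty)$ and for all $k<l$,
$$g_k\le g_l\le x_i\qquad\text{and}\qquad g_l-g_k\le t^{1-\theta_i(g_k)}.$$
The sequence $y$ equal to $g_l$ on $[n_l,n_{l+1})$ is then a minorant above every $g_k$. So $\theta_i(y)=\infty$, which is impossible.

After multiplying each unknown by $t^{\gamma_i}$, we may assume that all $\gamma_i$ are $0$. We then have:

- (O1) For every minorant $g$, there is $\kappa>0$ with $g+t^\kappa\le x$.
- (O2) For every $\varepsilon>0$, large bases $\nu$ are *$\varepsilon$-close*: for each $i$, every regular $e$ with $0\le e\lesssim x_i-\nu_i$ is $O(t^\varepsilon)$.

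**Elimination.** Call a proper subset $I$ of the unknowns *extendable* if, for some $\eta>0$, the vector $\phi_I(\nu_O+t^\eta)$ is polynomially bounded for every base $\nu$. The empty set is extendable. Fix a maximal extendable $I$, and put $\Theta(y)=\Phi_O(X_I(y))$.

From now on, vectors are indexed by $O$, and bases are restricted to $O$. We have $\Theta(x)=x$. For a base $\nu$, the vector $\Theta(\nu)-\nu$ is regular and nonnegative. After halving $\eta$, the series $\Theta$ and its first two derivatives in direction $t^\eta$ are polynomially bounded at $\nu+t^\eta$.

For a base $\nu$, put $L_{ij}=\partial_j\Theta_i(\nu)$, and let $K_i=\frac12\partial_i^2\Theta_i(\nu)$, a symmetric bilinear map. With $J$ evaluated at $X_I(\nu)$, the linear and quadratic Taylor terms of $\Theta$ at $\nu$ are
$$(J_{OO}+J_{OI}J_{II}^*J_{IO})z\qquad\text{and}\qquad(B_O+J_{OI}J_{II}^*B_I)(Ez,Ez),$$
where $Ez=(J_{II}^*J_{IO}z,\,z)$. So the kernels $L_{ij}$, and $K_i(e,\cdot)$ for $0\prec e\lesssim t^\eta$, are tame, with $-\eta$ in their domains. Also $L_{ii}^*\le(J^*)_{ii}$, so Lemma 16 applies to $L_{ii}$.

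Put $\ell_i(\nu)=(1-L_{ii})1$. Since $\Theta'(\nu)(x-\nu)\le x-\nu$, property (O1) and Lemma 16 give
$$\ell_i(\nu)\succ0,\qquad v(L_{ii}^*)=-v(\ell_i(\nu)),\qquad v'(L_{ii})\ge v(\ell_i(\nu)).$$
The sequence $\ell_i(\nu)$ decreases as $\nu$ grows. Put $\omega_i=\sup_\nu v(\ell_i(\nu))$ and $s_i=t^{-\omega_i}$.

**Lemma 21.** *Each $\omega_i$ is finite. There is $\eta_0\in(0,\eta)$ such that the following hold for large bases $\nu$.*

- (a) *We have $L_{ij}1\lesssim s_i$ for $j\ne i$, $\ K_i(1,1)\lesssim s_i$ and $v'(L_{ii})\ge\omega_i$. Moreover $v(K_i(1,1))$ does not depend on $\nu$.*
- (b) *If $0\le\beta<\eta_0$ and $0\le z\lesssim t^\beta$, then*
$$\Theta_i(\nu+z)=\Theta_i(\nu)+\sum_jL_{ij}z_j+K_i(z_i,z_i)+R_i(z),\qquad0\le R_i(z)\lesssim s_it^{3\beta-\eta_0}.$$
- (c) *If in addition $\nu+z$ is a base, then $\ell_i(\nu+z)=\ell_i(\nu)-2K_i(z_i,1)+O(s_it^{3\beta-\eta_0})$.*

*Proof.* Put $e=\sum_{j\ne i}L_{ij}1+K_i(1,1)$. Since $x-\nu\ge1$, we have $L_{ii}^*e\le x_i-\nu_i$. If $\nu$ is $\varepsilon$-close, this gives $v(e)\ge v(\ell_i(\nu))-\varepsilon$. Both $e$ and $L_{ii}[0]-L_{ii}[1]$ increase with $\nu$. Passing to larger and larger bases shows that, at every base, their valuations are at least $\omega_i$. If $\omega_i$ were infinite, tameness would give $e=0$. Then $\Theta_i$ would be affine in its $i$-th argument and independent of the others, so $\ell_i$ would not depend on $\nu$. This is absurd.

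Fix an $(\eta/2)$-close base $\nu^0$, and $0<\eta_0\le\eta/2$ with $\nu^0+t^{\eta_0}\le x$. Let $\Psi$ be a positive series that is polynomially bounded at $\nu^0+t^\eta$. We claim that, for every base $\nu\ge\nu^0+t^{\eta_0}$ and every $M$,
$$\Psi(\nu+t^{\eta_0})\lesssim\Psi(\nu)+t^{-M}.\tag{1}$$
Put $z=\nu-\nu^0$, so that $t^{\eta_0}\le z\lesssim t^{\eta/2}$. Expand $\Psi(\nu^0+2z)$, which dominates the left side, in homogeneous parts around $\nu^0$. The parts of degree at most $D$ total at most $2^D\Psi(\nu)$. The others total at most $(Ct^{-\eta/2})^D\Psi(\nu^0+t^\eta)$. Taking $D$ large proves (1).

Let $\nu$ be $\varepsilon$-close with $\varepsilon<\eta_0$. Then all bases lie below $\nu+t^{\eta_0}$. Applying (1) to $\partial_i^2\Theta_i(\cdot)(1,1)$ completes (a).

For (b), evaluate the monomials of $R_i$ at $z=t^{\eta_0}$. Those containing an unknown $j\ne i$ total at most $\sum_{j\ne i}\partial_j\Theta_i(\nu+t^{\eta_0})t^{\eta_0}$. By (1), (a) and Lemma 15, this is $O(s_it^{\eta_0})$. The other monomials total at most $\partial_i^2\Theta_i(\nu+t^{\eta_0})(t^{\eta_0},t^{\eta_0})$, which is $O(s_it^{2\eta_0})$. The first group has degree at least $2$, and the second has degree at least $3$. Scaling down to $t^\beta$ gives (b).

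For (c), differentiate (b) and use $0\le\partial_iR_i(z)1\le R_i(z+1)$. ∎

We now reach a contradiction in each of two cases.

**Case 1: $v(K_i(1,1))>\omega_i$ for some $i\in O$.** Put $\eta_1=\min(\eta_0,\ v(K_i(1,1))-\omega_i)$. Fix a large $\varepsilon$-close base $\nu$ with $6\varepsilon<\eta_1$. For $0\le z\lesssim t^{2\varepsilon}$, Lemma 21(b) becomes
$$\Theta_i(\nu+z)=\Theta_i(\nu)+\sum_jL_{ij}z_j+o(s_i).\tag{2}$$
By Lemma 21(c), passing to a larger base changes $\ell_i$ by $o(s_i)$. Hence $\ell_i(\nu)\asymp s_i$.

Suppose first that $O=\{i\}$. Put $e=L_{ii}^*(\Theta_i(\nu)-\nu_i)$. This sequence is regular and at most $x_i-\nu_i$, so it is $O(t^\varepsilon)$. By (2), $\nu_i+e+1$ is a supersolution of $\Theta$. So $\nu_i+e\le x_i\le\nu_i+e+1$, contrary to (O1).

Suppose now that $|O|\ge2$. Choose $0<\kappa\le\varepsilon$ with $\nu+t^{3\kappa}\le x$. By Lemma 16, $(1-L_{ii})t^{2\kappa}$ is positive and $\asymp s_it^{2\kappa}$. Take a $(\kappa/2)$-close base $\nu'\ge\nu$, and put
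$$z_j=\nu'_j-\nu_j+t^\kappa\quad(j\ne i),\qquad z_i=L_{ii}^*\Big(\Theta_i(\nu)-\nu_i+\sum_{j\ne i}L_{ij}(\nu'_j-\nu_j)\Big)+t^{2\kappa}.$$
The first summand of $z_i$ is regular and at most $x_i-\nu_i$. So $z\lesssim t^{2\varepsilon}$, and (2) gives
$$\Theta_i(\nu+z)-\nu_i-z_i=O(s_it^\kappa)-(1-L_{ii})t^{2\kappa}<0.$$
Thus the equations in $I\cup\{i\}$, with the other unknowns set to $\nu'+t^\kappa$, have a polynomially bounded supersolution. Every base is at most $\nu'+O(t^{\kappa/2})$. So $I\cup\{i\}$ is extendable, contrary to the maximality of $I$.

**Case 2: $K_i(1,1)\asymp s_i$ for all $i\in O$.** Fix a large $\varepsilon$-close base $\nu$ with $3\varepsilon<\eta_0$. Below, $\nu+z$ ranges over the bases above $\nu$, so that $z\lesssim t^\varepsilon$.

*Locating the limit.* By Lemma 21(c) and the definition of $\omega_i$, we have $\ell_i(\nu)\lesssim s_it^\varepsilon$. The kernel $K_i(\cdot,1)$ is tame, of valuation $\omega_i$. Cancelling leading terms, as in Lemma 16, gives a finite sum of monomials $a_i=O(t^\varepsilon)$ with
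$$2K_i(a_i,1)=\ell_i(\nu)+O(s_i/t).$$
By Lemma 21(c),
$$\ell_i(\nu+z)=2K_i(a_i-z_i,1)+o(s_i).$$
The left side is positive and $\gtrsim s_i$, and its valuation tends to $\omega_i$ as the base grows. By Lemma 15, it follows that
$$z<a\ \text{ for all bases }\nu+z,\qquad\text{and for each }\delta>0,\quad a-z\lesssim t^\delta\ \text{ for large bases.}\tag{3}$$
By (O1), we also have $t^\kappa\le z<a\le2z$ for some $\kappa>0$ and all large bases.

*The quadratic model.* Put
$$\tilde\Theta_i(z)=\Theta_i(\nu)-\nu_i+\sum_jL_{ij}z_j+K_i(z_i,z_i),$$
and let $r_i=\tilde\Theta_i(a)-a_i$ and $\tilde L_i=L_{ii}+2K_i(a_i,\cdot)$. Then
$$\tilde\Theta_i(a-e)-(a_i-e_i)=r_i+(1-\tilde L_i)e_i-\sum_{j\ne i}L_{ij}e_j+K_i(e_i,e_i).\tag{4}$$
By the choice of $a_i$, we have $(1-\tilde L_i)1=O(s_i/t)$. For large bases, $\tilde L_i\le2\,\partial_i\Theta_i(\nu+z)$ as kernels. So $v'(\tilde L_i)\ge\omega_i$, by Lemma 21(a). Hence, for $0<\delta\le\eta_0$, every regular $e_i=O(t^\delta)$ satisfies $(1-\tilde L_i)e_i=O(s_it^\delta)$.

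Apply (4) with $e=a-z$, for a large base. The left side is at least $-R_i(z)=o(s_i)$. By (3), $r_i\ge-O(s_it^{2\delta})$ for every small $\delta>0$. Since $r_i$ is regular, $r_i\ge-Cs_i$ for some $C$.

Fix $0<\delta\le\eta_0$ with $t^\delta\le a$, and take $e=\mu t^\delta$ with $0<\mu\le1$. On a tail independent of $\mu$, the right side of (4) is at least
$$s_i\big(c\mu^2t^{2\delta}-C\mu t^\delta-C\big)$$
for some constants $c,C>0$. So there is a constant $C'>0$ such that, on this tail,
$$\mu n^\delta>C'\quad\Longrightarrow\quad\tilde\Theta_i(a-\mu t^\delta)(n)>a_i(n)-\mu n^\delta.\tag{5}$$

*The maximum principle.* The vector $z^*=x-\nu$ satisfies $z^*\ge\tilde\Theta(z^*)$. Put $h=(a-z^*)^+$. By (3), $h=o(t^\delta)$. Suppose that $h_j(n_0)>C'$ for some $j$ and some large $n_0$. Let $\mu\in(0,1]$ be the maximum of $h_i(n)n^{-\delta}$ over $i\in O$ and $n\ge n_0$, attained at $(i,n)$. Then $\mu n^\delta\ge\mu n_0^\delta>C'$, and $z^*\ge a-\mu t^\delta\ge0$ on $[n,\infty)$. By (5),
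$$z_i^*(n)\ge\tilde\Theta_i(a-\mu t^\delta)(n)>a_i(n)-\mu n^\delta=z_i^*(n),$$
which is absurd.

So $\nu+a-C'$ is a minorant. By (O1) and Lemma 18(c), some base $\nu+z$ then has $z>a$. This contradicts (3), and completes the proof of Theorem 7. ∎

## B Missing proofs of Sections 3.3 and 4.1

*End of the proof of Proposition 8.* By truncation, every strict supersolution in $\mathbb K^d$ is at least $\hat x$. By Theorem 7, $\hat x$ is a limit of strict supersolutions. So it is their infimum.

Let $\chi:\mathbb R\to\mathbb R$ be $\mathbb Q$-linear with $\chi(1)=0$. The map
$$\sum c_\alpha t^{-\alpha}\mapsto\sum c_\alpha e^{\chi(\alpha)}t^{-\alpha}$$
is an increasing automorphism of $\mathbb K$. It commutes with $\sigma$ and fixes the coefficients of the system. It therefore permutes the strict supersolutions and fixes $\hat x$. For any irrational $\alpha$ we can choose $\chi(\alpha)\ne0$. So all exponents of $\hat x$ are rational, and hence so are those of $w$.

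Now consider a term $ct^{-\alpha}$ of $\hat x_j$, and assume that the earlier coefficients of $\hat x_j$ are algebraic. Choose a strict supersolution that has finitely many exponents, all rational, and agrees with $\hat x$ beyond order $\alpha$. Consider all strict supersolutions with the same exponents whose $j$-th component starts with those earlier terms. Among them, the least possible coefficient of $t^{-\alpha}$ in that component is $c$. This is a first-order definition of $c$ over the real algebraic numbers, so $c$ is algebraic. ∎

*Proof of Lemma 10.* Put
$$H(h,h')=f(g,\sigma g)-f(g-h,\sigma g-h').$$
A *witness* is a pair $h,\lambda\in\mathbb K^d$ with $0\le h\le g$ and $h\ne0$ such that, for all $j$ in the support of $h$,
$$h_j<H_j(h,\lambda h)\qquad\text{and}\qquad t(1-\lambda_j)-v(h_j)\text{ is infinitesimal.}$$
Here $\lambda h$ is the componentwise product. We claim that $g\le\hat x$ if and only if there is no witness.

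Suppose $g\not\le\hat x$. Take $h=(g-\hat x)^+$, and $\lambda_j=\sigma h_j/h_j$ on its support. There we have $\Phi_j(g)>g_j$ and $\Phi_j(g-h)\le\hat x_j=g_j-h_j$. So $(h,\lambda)$ is a witness.

Conversely, let $(h,\lambda)$ be a witness, and put $\kappa=\frac12(1-t^{-\delta})$. On the support of $h$ we have $\sigma h_j/h_j=\lambda_j+O(t^{-1-\delta_0})$ for some $\delta_0>0$. Also $\sigma\kappa/\kappa-1\sim\delta t^{-1-\delta}$. So $\sigma(\kappa h)\ge\kappa\lambda h$ when $0<\delta<\delta_0$. The map $H$ is linear minus bilinear, and it increases in $h'$. Hence, on the support of $h$,
$$H(\kappa h,\sigma(\kappa h))\ge H(\kappa h,\kappa\lambda h)\ge\kappa H(h,\lambda h)>\kappa h.$$
If $g\le\hat x$, then $g<\Phi(g)\le\hat x$, so $g\le x$ as sequences. Truncating $\kappa h$ then contradicts Lemma 14. This proves the claim.

It remains to decide whether a witness exists. We use Pas's theorem [13, Theorem 4.1]: henselian valued fields of residue characteristic zero, with an angular component map, eliminate quantifiers over the field sort. The elimination is effective, since the theory is recursively axiomatized. The theorem applies to $\mathbb K$, with the leading coefficient as angular component.

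Fix the support $U$ of $h$. Consider the pairs $(h,\lambda)$ that satisfy the inequalities required of a witness, and for which $v(t(1-\lambda_j))\ge0$ for $j\in U$. Let $\mathcal Z\subseteq\mathbb R^U\times\mathbb R^U$ be the set of the corresponding points
$$\Big(\big(\operatorname{res}(t(1-\lambda_j))\big)_{j\in U},\ \big(v(h_j)\big)_{j\in U}\Big),$$
where $\operatorname{res}$ is the residue map. The order of $\mathbb K$ is definable, and $g$ and $\sigma g$ are definable from $t$. So $\mathcal Z$ is definable with the single parameter $t$.

After elimination, $t$ occurs only through integer polynomials in $t$, whose valuations and leading coefficients are known. The language has no map between the residue field and the value group. Hence $\mathcal Z$ is, effectively, a finite union of products of a semialgebraic set and a semilinear set, both defined over $\mathbb Q$. A witness with support $U$ exists exactly when $\mathcal Z$ meets the diagonal. This is decidable by Tarski's theorem. ∎
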